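\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\tdl}{\tilde\delta}
\newcommand{\td}{\tilde d}
\newcommand{\tT}{\widetilde T}
\newcommand{\tA}{\widetilde A}
\newcommand{\tU}{\widetilde U}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Density and support for separable covariance matrices]
{A short proof of the density and support theorems \\
for large separable covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
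Let $\mu$ be the limiting spectral measure of $\Sigma\Sigma^*$, where
$\Sigma = D^{1/2} X \widetilde D^{1/2}$ is a large random matrix with separable
covariance. Couillet and Hachem proved that, away from zero, $\mu$ has a
continuous density which is analytic where it does not vanish and has a square
root profile at the regular edges. They also described the support of $\mu$. \\
We derive all these results, in the same generality, from one inequality
between two solutions of the equations that define $\mu$. Its proof uses only
the Cauchy--Schwarz and Jensen inequalities. It also yields a $1/3$-H\"older
estimate for the Stieltjes transform of $\mu$, with a constant that depends
only on the ratio of the dimensions.
\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

Let $X_n$ be an $N\times n$ matrix with real or complex i.i.d.\ centered
entries of variance $1/n$, let $D_n$ and $\widetilde D_n$ be deterministic
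positive semidefinite matrices of sizes $N$ and $n$, and put
$\Sigma_n = D_n^{1/2} X_n \widetilde D_n^{1/2}$. Suppose that
$N/n\to c\in(0,\infty)$ as $n\to\infty$, and that $D_n$ and $\widetilde D_n$
have limiting spectral probability measures $\nu$ and $\tilde\nu$, neither of
which is concentrated at zero. No condition is imposed on their moments or
supports. Then $\Sigma_n\Sigma_n^*$ has a deterministic limiting spectral
measure $\mu$ \cite{Zhang}.

Marchenko and Pastur \cite{MP} and Silverstein and Choi \cite{SC} studied $\mu$
when $\widetilde D_n = I_n$. The general case is due to Couillet and Hachem.
They showed that $\mu$ has a continuous density on $\RR_* = \RR-\{0\}$
\cite[Th.~3.1]{CH}, that its support is determined by the real solutions of a
system of two equations \cite[Prop.~3.1 and 3.2]{CH}, that the density is
analytic where it is positive \cite[Th.~3.2]{CH}, and that it vanishes like a
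square root at the regular edges \cite[Th.~3.3]{CH}. Our purpose is to give a
short proof of these four statements, which are Theorems \ref{th-density} to
\ref{th-edge} below.

In \cite{CH}, boundary values are obtained through three successive arguments
by contradiction. The last one relies on the positive definiteness of two
moment matrices, so the cases where $\nu$ or $\tilde\nu$ is a Dirac measure are
referred to \cite{SC}. The edges require a separate computation of third
derivatives. The same scheme was adapted to another model by Li \cite{Li}.

Two other approaches are known. The first views $\mu$ as the free
multiplicative convolution of $\nu$ with a compound free Poisson law, and
studies the subordination functions \cite{Bel}. Belinschi, Bercovici and Ho
\cite{BBH1} obtain their boundary values quickly from Denjoy--Wolff theory and
a theorem of Heins. These limits are taken in the Riemann sphere, and more work
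is needed to reach the support \cite{BBH2} or, under additional hypotheses, a
finite continuous density and square root edges \cite{Ji}. The second approach
is the stability analysis of quadratic vector equations
\cite{AjEK,AlEK,Alt}. It gives $1/3$-H\"older densities, under boundedness and
irreducibility assumptions on the variance profile which do not cover arbitrary
$\nu$ and $\tilde\nu$. The exponent $1/3$ goes back to Biane's work on free
convolution with a semicircular law \cite{Biane}; see also \cite{BWZ}, and
\cite{SKD} for $\widetilde D_n=I_n$.

Our proof keeps several ingredients of \cite{CH}: Identity \eqref{diff} and its
consequence \eqref{stable}, the polarization of $1-\EE[\xi_1\xi_2]$, the
comparison with a fixed reference point, and the use of the implicit function
theorem. The local inversion at an edge is the classical one of \cite{MP}. The
step that appears to be new is \eqref{cond}: by the equations themselves, the
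integrand of the Stieltjes transform is an affine function of a
\emph{conditional expectation} of the variable $\xi$ that governs stability.
Jensen's inequality then replaces the compactness and nondegeneracy arguments,
and gives the cubic inequality of Proposition~\ref{cubic}. We apply it in three
ways. For two nonreal solutions, it gives the boundary values. For one real and
one nonreal solution, it identifies the gaps of the support. For two real
solutions, it excludes degenerate edges. Dirac measures need no special
treatment, and no result of \cite{CH} or \cite{SC} is used.

\subsection{The master equations and their solutions}

Write $\CC_+=\{z:\Im z>0\}$ and $\CC_*=\CC-\{0\}$. We use two classical facts.
First \cite[Appendix]{KN}, if $h$ is holomorphic on $\CC_+$, and if $h(z)$ and
$zh(z)$ lie in $\CC_+$ for all $z\in\CC_+$, then
\begin{equation}
\label{KN}
h(z) = b+\int_{[0,\infty)}\frac{\lambda(dt)}{t-z},
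\qquad b\geq 0,\qquad 0<\int\frac{\lambda(dt)}{1+t}<\infty,
\end{equation}
for a positive measure $\lambda$. Second, by Stieltjes inversion, if $\Im h$
extends continuously to an open subset of $\RR$, then $\lambda$ has density
$\pi^{-1}\Im h$ on that set.

The measure $\mu$ is defined by the following limit theorem, which we state in
the notation of \cite{CH}.

\begin{proposition}[\cite{Zhang}]
\label{first-order}
For each $z\in\CC_+$, exactly one pair $(\delta(z),\tdl(z))\in\CC_+^2$ satisfies
\begin{equation}
\label{master}
-z\delta = c\int\frac{t}{1+\tdl t}\,\nu(dt),\qquad
-z\tdl = \int\frac{t}{1+\delta t}\,\tilde\nu(dt).
\end{equation}
Almost surely, the spectral measure of $\Sigma_n\Sigma_n^*$ converges weakly to
a probability measure $\mu$ on $[0,\infty)$, whose Stieltjes transform is
\[
m(z) = \int\frac{\mu(dt)}{t-z} = -\frac1z\int\frac{\nu(dt)}{1+\tdl(z)t}.
\]
\end{proposition}

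We shall treat the real and nonreal solutions of \eqref{master} together. Let
$\tS$ be the closure in $\RR$ of $\{-1/t : t\in\supp(\nu),\ t>0\}$, define $\cS$
in the same way from $\tilde\nu$, and put
\[
\Omega=\CC_*\times(\CC-\cS)\times(\CC-\tS).
\]
The sets $\RR-\cS$ and $\RR-\tS$ are the sets $\mathcal D$ and
$\widetilde{\mathcal D}$ of \cite{CH}. Let $T$ and $\tT$ be independent random
variables with laws $\nu$ and $\tilde\nu$, and write $\|\cdot\|_p$ for the
$L^p$ norm. To a point $s=(z,d,\td)\in\Omega$ we attach the random variables
\[
A=\frac{T}{1+\td T},\quad \tA=\frac{\tT}{1+d\tT},\qquad
U=\td A,\quad \tU=d\tA,\qquad \xi=\frac{\sqrt c}{z}\,A\tA .
\]
They are bounded, locally uniformly in $s$, because
$|A|\leq 1/\dist(\td,\tS)$ and $|\tA|\leq 1/\dist(d,\cS)$. Hence $\|\xi\|_2$ is
continuous on $\Omega$, and
\[
\Phi(s)=\bigl(zd+c\,\EE A,\ z\td+\EE\tA\bigr)
\]
is holomorphic there. A \emph{solution} is a point $s\in\Omega$ with
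$\Phi(s)=0$. It is \emph{real} if $s\in\RR^3$, and it is \emph{admissible} if
\[
\Im d\geq 0,\qquad \Im\td\geq 0,\qquad \|\xi\|_2\leq 1 .
\]
Here are the algebraic facts that we need.

\begin{itemize}
\item For $z\in\CC_+$, the point $s(z)=(z,\delta(z),\tdl(z))$ is a solution, at
which
\begin{equation}
\label{m-U}
1+zm(z)=\EE U=c^{-1}\EE\tU=-c^{-1}z\,\delta(z)\tdl(z).
\end{equation}

\item The map $(z,d,\td)\mapsto(z/c,\td,d)$ turns the solutions for
$(c,\nu,\tilde\nu)$ into the solutions for $(1/c,\tilde\nu,\nu)$, and it leaves
$\xi$ unchanged. Arguments ``by symmetry'' refer to this map.

\item Let $s_1,s_2$ be two solutions, and index the attached variables
accordingly. Then
\begin{align*}
z_1d_1-z_2d_2 &= c\,\EE[A_2-A_1]=c\,(\td_1-\td_2)\,\EE[A_1A_2],\\
z_1z_2(\td_1-\td_2) &= \EE[z_1\tA_2-z_2\tA_1]\\
&=(z_1-z_2)\,\EE[(1-\tU_1)\tA_2]+(z_1d_1-z_2d_2)\,\EE[\tA_1\tA_2].
\end{align*}
Substituting the first identity in the second gives
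\begin{equation}
\label{diff}
z_1z_2\,\bigl(1-\EE[\xi_1\xi_2]\bigr)(\td_1-\td_2)
=(z_1-z_2)\,\EE[(1-\tU_1)\tA_2].
\end{equation}

\item For $z\in\CC_+$, take $s_1=s(z)$ and let $s_2$ be its complex conjugate.
Then \eqref{diff} reads
$|z|^2(1-\|\xi\|_2^2)\,\Im\tdl=\Im z\;\EE[\tT\,|1+\delta\tT|^{-2}]>0$.
Thus $s(z)$ is admissible, and in fact
\begin{equation}
\label{stable}
\|\xi\|_2<1\quad\text{at } s(z),\ z\in\CC_+ .
\end{equation}

\item At a solution, two of the Jacobian minors of $\Phi$ are
\begin{align}
\det\frac{\partial\Phi}{\partial(d,\td)}
&= z^2-c\,\EE[A^2]\,\EE[\tA^2]=z^2\bigl(1-\EE[\xi^2]\bigr),
\label{jac1}\\
\det\frac{\partial\Phi}{\partial(z,d)}
&= -d\,\EE[\tA^2]-z\td=\EE\bigl[\tT(1+d\tT)^{-2}\bigr].
\label{jac2}
\end{align}
\end{itemize}

The main theorem also concerns two auxiliary measures, introduced in
\cite[Prop.~1.2]{CH}.

\begin{proposition}
\label{rho}
The functions $\delta$ and $\tdl$ have the form \eqref{KN} with $b=0$. We denote
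their measures by $\rho$ and $\tilde\rho$.
\end{proposition}

\begin{proof}
By \eqref{stable}, the minor \eqref{jac1} does not vanish at $s(z)$. The
holomorphic implicit function theorem and the uniqueness in
Proposition~\ref{first-order} show that $\delta$ and $\tdl$ are holomorphic.
Since $\Im(z\tdl)=\Im\delta\;\EE|\tA|^2>0$, the function $\tdl$ has the form
\eqref{KN}. At $s(iy)$ we then have $\Re\tdl\geq0$, hence $|U|\leq1$. Letting
$y\to\infty$ in \eqref{m-U} gives $\EE[bT/(1+bT)]=0$, so $b=0$. The proof for
$\delta$ is the same, with $\tU$ in place of $U$.
\end{proof}

\section{An elementary inequality between solutions}

All the estimates of the paper are contained in the next two statements.

\begin{lemma}
\label{jensen}
An admissible solution satisfies $\|U\|_2\leq c^{-1/2}$ and
$\|\tU\|_2\leq c^{1/2}$. Two admissible solutions satisfy
\begin{equation}
\label{lower}
\bigl|1-\EE[\xi_1\xi_2]\bigr|\geq\frac c2\,\bigl\|U_1-\overline{U_2}\bigr\|_2^2 .
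\end{equation}
\end{lemma}

\begin{proof}
Since $T$ and $\tT$ are independent, the equations $\EE\tA=-z\td$ and
$c\,\EE A=-zd$ give
\begin{equation}
\label{cond}
\EE[\xi\mid T]=-\sqrt c\;U,\qquad \EE[\xi\mid\tT]=-\tU/\sqrt c .
\end{equation}
Conditional expectation contracts the $L^2$ norm. This proves the first
assertion, and also
\[
c\,\bigl\|U_1-\overline{U_2}\bigr\|_2^2
\leq\bigl\|\xi_1-\overline{\xi_2}\bigr\|_2^2
\leq 2-2\,\Re\,\EE[\xi_1\xi_2]. \qedhere
\]
\end{proof}

\begin{proposition}
\label{cubic}
Let $\kappa=2(1+\sqrt c)^2/c^2$. Any two admissible solutions satisfy
\begin{equation}
\label{cubic-U}
\|U_1-U_2\|_1^3\leq\kappa\,\frac{|z_1-z_2|}{|z_1|}.
\end{equation}
If moreover $|z_1|,|z_2|\geq\varepsilon>0$, then
\begin{equation}
\label{cubic-d}
|d_1-d_2|^3+|\td_1-\td_2|^3\leq C\,|z_1-z_2|,
\end{equation}
where $C$ depends only on $\varepsilon$, $c$, $\nu$ and $\tilde\nu$.
\end{proposition}

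\begin{proof}
We have
\begin{equation}
\label{U-d}
U_1-U_2=\frac{(\td_1-\td_2)\,T}{(1+\td_1T)(1+\td_2T)}
=(\td_1-\td_2)(1-U_1)A_2 .
\end{equation}
Multiply \eqref{diff} by $(1-U_1)A_2$ and take $L^1$ norms. The Cauchy--Schwarz
inequality, Lemma~\ref{jensen} and the equality
$\|A_2\|_2\|\tA_2\|_2=c^{-1/2}|z_2|\,\|\xi_2\|_2$ give
\begin{align*}
\bigl|1-\EE[\xi_1\xi_2]\bigr|\;\|U_1-U_2\|_1
&\leq\frac{|z_1-z_2|}{|z_1z_2|}\,
\|1-U_1\|_2\,\|1-\tU_1\|_2\,\|A_2\|_2\,\|\tA_2\|_2\\
&\leq\frac{(1+\sqrt c)^2}{c}\,\frac{|z_1-z_2|}{|z_1|}.
\end{align*}
Since $\Im U_j=T\,|1+\td_jT|^{-2}\,\Im\td_j\geq0$, we have
$|U_1-\overline{U_2}|\geq|U_1-U_2|$. So by \eqref{lower}, the left hand side is
at least $\frac c2\|U_1-U_2\|_1^3$. This proves \eqref{cubic-U}.

Next, apply \eqref{diff} to an admissible solution $(z,d,\td)$ and to the fixed
solution $s_0=s(i)$. This yields
\[
\bigl(1-\|\xi_0\|_2\bigr)\,|\td-\tdl(i)|
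\leq\frac{|z-i|}{|z|}\,(1+\sqrt c)\,\|\tA_0\|_2 .
\]
As $\|\xi_0\|_2<1$, there is a constant $R$ such that $|\td|\leq R$ for all
admissible solutions with $|z|\geq\varepsilon$. Then \eqref{U-d} gives
\[
\|U_1-U_2\|_1\geq|\td_1-\td_2|\;\EE\bigl[T(1+RT)^{-2}\bigr],
\]
and the last expectation is positive. Hence \eqref{cubic-U} bounds
$|\td_1-\td_2|^3$ as required. The bound on $|d_1-d_2|^3$ follows by symmetry.
\end{proof}

\section{Density and support of $\mu$}

\subsection{Existence and continuity of the density}

The following is \cite[Th.~3.1]{CH}, together with the additional estimate
\eqref{holder}.\footnote{For the densities of $\rho$ and $\tilde\rho$, the
statement in \cite{CH} has $\RR_+$ where its proof has $\RR_*$. The origin must
be excluded, since these measures can have an atom there.}

\begin{theorem}
\label{th-density}
The functions $m$, $\delta$ and $\tdl$ extend to continuous functions from
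$\CC_+\cup\RR_*$ to $\CC$. On $\RR_*$, the measures $\mu$, $\rho$ and
$\tilde\rho$ have the continuous densities $f=\pi^{-1}\Im m$,
$\pi^{-1}\Im\delta$ and $\pi^{-1}\Im\tdl$. These densities are positive at the
same points, so that
\[
\supp(\mu)\cap\RR_*=\supp(\rho)\cap\RR_*=\supp(\tilde\rho)\cap\RR_* .
\]
Moreover, for all $z_1,z_2\in\CC_+\cup\RR_*$,
\begin{equation}
\label{holder}
|z_1m(z_1)-z_2m(z_2)|^3\leq\kappa\,\frac{|z_1-z_2|}{|z_1|}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{cubic-d}, the functions $\delta$ and $\tdl$ are uniformly continuous
on $\{z\in\CC_+:|z|\geq\varepsilon\}$ for every $\varepsilon>0$. They therefore
extend continuously to $\CC_+\cup\RR_*$. By \eqref{m-U}, so does $m$, and
\eqref{holder} follows from \eqref{cubic-U}. Stieltjes inversion gives the three
densities.

Let $x\in\RR_*$. If $\Im\tdl(x)>0$, we can let $z\to x$ in the relations
$z\delta=-c\,\EE A$ and $1+zm=\EE U$. This gives
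\[
x\,\Im\delta(x)=c\,\Im\tdl(x)\,\EE|A|^2>0,\qquad x\,\Im m(x)=\EE\,\Im U>0,
\]
so the nonnegative numbers $\Im\delta(x)$ and $\Im m(x)$ are positive. By
symmetry, $\Im\delta(x)>0$ implies $\Im\tdl(x)>0$. Finally, if $\delta(x)$ and
$\tdl(x)$ are both real, then so is $m(x)$, by \eqref{m-U}.
\end{proof}

From now on, $s(x)=(x,\delta(x),\tdl(x))$ is also defined for $x\in\RR_*$.

\subsection{Description of $\supp(\mu)$}

The next theorem combines Propositions 3.1 and 3.2 of \cite{CH}.

\begin{theorem}
\label{th-support}
A point $x\in\RR_*$ lies outside $\supp(\mu)$ if and only if there is a real
solution $(x,d,\td)$ such that
\[
\EE[\xi^2]=\frac{c}{x^2}\int\frac{t^2\,\nu(dt)}{(1+\td t)^2}
\int\frac{t^2\,\tilde\nu(dt)}{(1+d\,t)^2}<1 .
\]
In that case $(d,\td)=(\delta(x),\tdl(x))$. In particular,
$\delta(x)\notin\cS$ and $\tdl(x)\notin\tS$.
\end{theorem}

We begin with two lemmas, which will serve again at the edges.

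\begin{lemma}
\label{identify}
Let $x\in\RR_*$. If $s(x)\in\Omega$, then $s(x)$ is an admissible solution.
Conversely, every admissible solution with first coordinate $x$ equals $s(x)$.
\end{lemma}

\begin{proof}
The first claim follows from the continuity of $\Phi$ and $\|\xi\|_2$ on
$\Omega$. For the second, apply \eqref{cubic-d} to the given solution and to
$s(z)$, and let $z\in\CC_+$ tend to $x$.
\end{proof}

\begin{lemma}
\label{branch}
Near a real solution $(x_0,d_0,\td_0)$, the solutions are exactly the points
$(\sx(w),\sd(w),w)$, where $\sx$ and $\sd$ are holomorphic near $\td_0$ and real
for real $w$. For real $w$, the number $\sx'(w)$ is a positive multiple of
$1-\EE[\xi^2]$. In particular, the corresponding solution is admissible if and
only if $\sx'(w)\geq0$.
\end{lemma}

\begin{proof}
At a real solution the minor \eqref{jac2} is positive, so the implicit function
theorem applies. The functions $\sx$ and $\sd$ are real on the real axis because
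$\Phi$ commutes with conjugation. Dividing \eqref{diff} by $\td_1-\td_2$ along
this curve and passing to the limit, we get
\[
\sx(w)^2\bigl(1-\EE[\xi^2]\bigr)
=\sx'(w)\;\EE\bigl[\tT(1+\sd(w)\tT)^{-2}\bigr]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-support}]
Let $(x,d,\td)$ be a real solution with $\EE[\xi^2]<1$. By Lemma~\ref{branch},
$\sx'(w)>0$ for real $w$ near $\td$. By Lemma~\ref{identify},
$s(\sx(w))=(\sx(w),\sd(w),w)$ for these $w$, and in particular
$s(x)=(x,d,\td)$. The points $\sx(w)$ fill a neighborhood of $x$. On this
neighborhood $\tdl$ is real, hence $f=0$. Thus $x\notin\supp(\mu)$.

Conversely, let $x\notin\supp(\mu)$, and let $I\ni x$ be a bounded open interval
whose closure lies in $\RR_*-\supp(\mu)$. By Theorem~\ref{th-density}, this
closure misses $\supp(\tilde\rho)$. So $\tdl$ is real on $I$, with derivative
$\tdl'(y)=\int(t-y)^{-2}\tilde\rho(dt)>0$, and $J=\tdl(I)$ is a bounded open
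interval. Lemma~\ref{jensen} and Fatou's lemma give
$\EE[(wT)^2/(1+wT)^2]\leq1/c$ for every $w\in J$. By Tonelli's theorem,
\[
\EE\int_J\frac{(wT)^2}{(1+wT)^2}\,dw<\infty .
\]
The inner integral is infinite whenever $T>0$ and $-1/T\in J$. Hence the open
set $\{t>0:-1/t\in J\}$ is $\nu$-negligible, and so it misses $\supp(\nu)$.
Since $J$ is open, it follows that $J\cap\tS=\emptyset$. Thus
$\tdl(x)\notin\tS$, and by symmetry $\delta(x)\in\RR-\cS$.

By Lemma~\ref{identify}, $s(y)$ is now a real solution for all real $y$ near
$x$. Applying Lemma~\ref{branch} at $s(x)$, we get $\sx(\tdl(y))=y$ for these
$y$. Therefore $\sx'(\tdl(x))=1/\tdl'(x)>0$, which means that $\EE[\xi^2]<1$.
\end{proof}

\subsection{Behavior of the density on $\RR_*$}

\begin{theorem}
\label{th-analytic}
The density $f$ is real analytic on $\{x\in\RR_*:f(x)>0\}$.
\end{theorem}

\begin{proof}
If $f(x)>0$, then $\delta(x),\tdl(x)\in\CC_+$ by Theorem~\ref{th-density}, so
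$s(x)$ is an admissible solution by Lemma~\ref{identify}. Inequality
\eqref{lower} with $s_1=s_2=s(x)$ gives
\[
\bigl|1-\EE[\xi^2]\bigr|\geq2c\,\EE[(\Im U)^2]>0 .
\]
By \eqref{jac1} and the implicit function theorem, the solutions near $s(x)$
form the graph of a holomorphic function of $z$. By continuity, this graph
contains $s(z)$ for $z\in\CC_+$ near $x$. Hence $\delta$ and $\tdl$ extend
holomorphically across $x$. By \eqref{m-U}, so does $m$, and $f=\pi^{-1}\Im m$
is real analytic near $x$.
\end{proof}

We turn to the edges. Those considered in \cite[Th.~3.3]{CH}, which we have
called regular, are the positive local extreme values of certain functions
$\boldsymbol x_{\mathcal I,\widetilde{\mathcal I}}$, indexed by the components
$\mathcal I$ of $\RR-\cS$ and $\widetilde{\mathcal I}$ of $\RR-\tS$. Such a
function sends $\td\in\widetilde{\mathcal I}$ to $x=-c\,\EE A/d$, where
$d\in\mathcal I-\{0\}$ is the root of $\EE\tU=c\,\EE U$, which depends
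continuously on $\td$. For $d\neq0$, these two relations are equivalent to
$\Phi(x,d,\td)=0$. So $\boldsymbol x_{\mathcal I,\widetilde{\mathcal I}}$ agrees
locally with the function $\sx$ of Lemma~\ref{branch}, and the next statement
contains \cite[Th.~3.3]{CH}.

\begin{theorem}
\label{th-edge}
Let $(a,d_a,\td_a)$ be a real solution, and suppose that the function $\sx$ of
Lemma~\ref{branch} has a local extremum on the real axis at $\td_a$. Put
$\sigma=1$ for a maximum and $\sigma=-1$ for a minimum. Then
$\sigma\,\sx''(\td_a)<0$. Furthermore,
\[
f(x)=H\bigl(\sqrt{|x-a|}\bigr)\quad
\text{when $\sigma(x-a)$ is positive and small},
\]
where $H$ is real analytic near zero, $H(0)=0$, and
\[
H'(0)=\frac1{\pi a}\sqrt{\frac{2}{|\sx''(\td_a)|}}\,
\int\frac{t}{(1+\td_at)^2}\,\nu(dt).
\]
\end{theorem}

\begin{proof}
Since $\sx$ is analytic, $\sx'\geq0$ on a small closed interval with endpoint
$\td_a$, lying to the left of a maximum or to the right of a minimum. For $w$ in
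this interval, the solution $(\sx(w),\sd(w),w)$ is admissible. Hence
$s(a)=(a,d_a,\td_a)$ by Lemma~\ref{identify}, and \eqref{cubic-d} gives
\[
|w-\td_a|^3\leq C\,|\sx(w)-a|
\]
on the interval. So $\sx-a$ vanishes at $\td_a$ to order at most three. At an
extremum the order is even. It is therefore two, and $\sigma\,\sx''(\td_a)<0$.

We can now write $\sx(w)=a-\sigma\varphi(w)^2$, where $\varphi$ is holomorphic
near $\td_a$, $\varphi(\td_a)=0$ and
$\varphi'(\td_a)=(|\sx''(\td_a)|/2)^{1/2}$. Let $\psi$ be the local inverse of
$\varphi$, and let $x=a+\sigma u^2$ with $u>0$ small. The point $s(x)$ is close
to $s(a)\in\Omega$, so it is a solution, and $x=\sx(\tdl(x))$ by
Lemma~\ref{branch}. Thus $\varphi(\tdl(x))=\pm iu$. Since $\Im\tdl(x)\geq0$ and
$\psi'(0)>0$, we must have $\tdl(x)=\psi(iu)$.

The function $G(w)=\EE[wT/(1+wT)]$ is holomorphic near $\td_a$ and real on the
real axis. By \eqref{m-U}, $f(x)=H(u)$, where
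\[
H(u)=\frac{\Im\,G(\psi(iu))}{\pi(a+\sigma u^2)} .
\]
This function is real analytic near zero, with $H(0)=0$ and
$H'(0)=G'(\td_a)\psi'(0)/(\pi a)$. As $G'(\td_a)=\EE[T(1+\td_aT)^{-2}]$ and
$\psi'(0)=(2/|\sx''(\td_a)|)^{1/2}$, this is the stated value.
\end{proof}

\end{document}
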